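\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[letterpaper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Maximum norm stability for the Monge--Amp\`ere equation]{Maximum Norm Stability for the Monge--Amp\`ere Equation and Optimal Rates for the Oliker--Prussner Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Oliker--Prussner method for the Monge--Amp\`ere equation converges uniformly at the rate of piecewise linear interpolation, up to a power of $|\log h|$. The order is $h$ for Lipschitz solutions and $h^{1+\alpha}$ for $C^{1,\alpha}$ solutions. The dimension, the simplicial mesh and the measure on the right hand side are arbitrary, and no ellipticity is assumed. The exponents are optimal, and a logarithm is needed even for a quadratic solution. The rates follow from a stability theorem which also shows that optimal transport potentials depend on the data in an almost Lipschitz way, from the $\infty$-Wasserstein distance to the maximum norm. The main tool is a Green function regularized at scale $t$ whose Hessian has mass $\lesssim|\log t|$, however degenerate the linearized equation is.
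\end{abstract}

\maketitle

\section{Introduction}

The Monge--Amp\`ere equation appears in convex geometry, optimal transport, optics and meteorology, and many methods have been designed to solve it numerically \cite{NSZ}. Its natural solutions are convex functions which need not be differentiable. For such a function $u$, the determinant $\det D^2u$ is understood as the measure $Mu(E)=|\partial u(E)|$. We consider the Dirichlet problem
\begin{equation}\label{eq dirichlet}
Mu=\mu\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^d$ is bounded, open and convex, $d\ge2$, and $\mu$ is a finite measure.

The method of Oliker and Prussner \cite{OP} discretizes this definition directly. It moves the mass of $\mu$ to nodes with spacing $h$ and solves the resulting problem exactly, by a piecewise linear convex function $u_h$. Convergence is classical, but the known rates require much more regularity than the method does. Nochetto and Zhang \cite{NZ} proved the rate $h^{k+\alpha-2}$ for uniformly convex solutions in $C^{k,\alpha}$, $k\in\{2,3\}$, on translation invariant sets of nodes. They also obtained lower rates for uniformly convex $C^{1,1}$ solutions with additional Sobolev regularity away from a small singular set. Two derivatives are spent on the consistency of the scheme, so this analysis gives no rate for a general $C^{1,1}$ solution, let alone a Lipschitz one. How fast does the method converge for the non-smooth solutions for which it was designed?

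We show that no derivatives are lost. The reason is a stability estimate which is most naturally stated on the whole space. Let $Y\subset\R^d$ be a compact convex set with non-empty interior, and let $\C_Y$ be the class of functions
\[
u(x)=\max_{y\in Y}\big(x\cdot y-u^*(y)\big),\qquad u^*:Y\to\R\text{ convex and $1$-Lipschitz}.
\]
These are the potentials of optimal transport between measures on the closed unit ball $\overline B_1$ and Lebesgue measure on $Y$. We write $\osc$ for the oscillation over $\R^d$. The inequality $W_\infty(\mu,\nu)\le h$ means that $\mu$ and $\nu$ have a coupling supported in $\{|x-x'|\le h\}$.

\begin{theorem}[Stability in the maximum norm]\label{thm main}
There is a constant $C=C(Y)$ such that the following holds for all $u,v\in\C_Y$.
\begin{enumerate}
\item If $W_\infty(Mu,Mv)\le h\le 1/2$, then $\osc(u-v)\le C\,h\,|\log h|^2$.
\item Assume that
\[
Mu=\mu_0+\sum_{j=1}^J\mu_j,\qquad Mv=\mu_0+\sum_{j=1}^J\nu_j
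\]
with non-negative measures, where $\mu_j$ and $\nu_j$ are supported in a compact set $K_j$ and give the same integral to every affine function. Let $\eps\in(0,1/2)$ and $\Lambda\ge C|\log\eps|^2$. If
\begin{equation}\label{eq second difference}
u\big(x+\Lambda(x'-x)\big)+u\big(x-\Lambda(x'-x)\big)-2u(x)\le\eps\qquad\forall\ x,x'\in K_j,\ 1\le j\le J,
\end{equation}
then $\osc(u-v)\le\eps$.
\end{enumerate}
\end{theorem}

The second point says that mass can be rearranged freely on sets where $u$ is almost affine, as long as barycenters are preserved. The sets $K_j$ may be very anisotropic, their number does not enter, and no regularity of $v$ is assumed.

To apply this to \eqref{eq dirichlet}, let $\Omega_h\subseteq\Omega$ be an open convex polytope. Take a conforming triangulation of $\overline\Omega_h$ by simplices of diameter at most $h\le1/2$, with nodes $x_i$, such that the nodes on $\partial\Omega_h$ lie on $\partial\Omega$. Choose Borel weights $\omega_i\ge0$ with $\sum_i\omega_i=1$ on $\Omega_h$ and $\omega_i(x)=0$ for $|x-x_i|>h$. The usual choices are the piecewise linear hat functions and the indicator functions of a partition. The Oliker--Prussner solution is the function $u_h$ on $\overline\Omega_h$ which is the convex envelope of its nodal values and satisfies
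\begin{equation}\label{eq scheme}
|\partial u_h(x_i)|=\int_{\Omega_h}\omega_i\dd\mu\quad\text{for }x_i\in\Omega_h,\qquad u_h(x_i)=g(x_i)\quad\text{for }x_i\in\partial\Omega_h.
\end{equation}
See \cite{OP,NZ} for its construction.

\begin{theorem}[Rates of convergence]\label{thm rates}
Let $u\in C^0(\overline\Omega)$ be a convex solution of \eqref{eq dirichlet} and let $u_h$ solve \eqref{eq scheme}.
\begin{enumerate}
\item If $u$ is Lipschitz continuous, then
\[
\|u-u_h\|_{L^\infty(\Omega_h)}\lesssim\|u\|_{C^{0,1}(\overline\Omega)}\,h\,|\log h|^2.
\]
\item If $u\in C^{1,\alpha}(\overline\Omega)$ with $0<\alpha\le1$ and the $\omega_i$ are the hat functions, then
\[
\|u-u_h\|_{L^\infty(\Omega_h)}\lesssim\|u\|_{C^{1,\alpha}(\overline\Omega)}\big(h\,|\log h|^3\big)^{1+\alpha}.
\]
\item If $u\in C^{0,\alpha}(\overline\Omega)$ with $0<\alpha<1$, and $\Sigma_h=\{x\in\Omega:\dist(x,\partial\Omega)<h\}$, then
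\[
\|u-u_h\|_{L^\infty(\Omega_h)}\lesssim\|u\|_{C^{0,\alpha}(\overline\Omega)}\,h^\alpha|\log h|^2+\big(h\,\mu(\Sigma_h)\big)^{1/d}.
\]
\end{enumerate}
The implied constants depend only on $\Omega$ and $\alpha$.
\end{theorem}

Thus second order convergence holds, up to logarithms, for every convex $C^{1,1}$ solution on every mesh. In \cite{NZ}, second order required a uniformly convex $C^{3,1}$ solution and a translation invariant discretization. The third point covers gradients which blow up at the boundary. For instance, if $g=0$ and $\mu$ has a bounded density, then $u\in C^{0,2/d}(\overline\Omega)$ for $d\ge3$, and $u\in C^{0,\alpha}(\overline\Omega)$ for all $\alpha<1$ if $d=2$, by the barrier of \cite{Caf}. The rates are then $h^{2/d}|\log h|^2$ and $h^{1-o(1)}$ respectively.

The powers of $h$ in Theorem \ref{thm rates} cannot be raised, and the logarithms cannot all be removed.

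\begin{theorem}[Lower bounds]\label{thm lower}
The square $\Omega=(-1,1)^2$ has triangulations by congruent right triangles of diameter $h=\sqrt2/n$, $n\ge3$, for which the following holds with hat functions as weights.
\begin{enumerate}
\item In each of the classes $C^{0,1}$, $C^{1,\alpha}$ and $C^{0,\alpha}$ of Theorem \ref{thm rates}, there is a convex function of norm $\lesssim1$ for which the error is $\gtrsim h$, $h^{1+\alpha}$ and $h^\alpha$ respectively.
\item For $u(x)=|x|^2/2$ we have $|u(0)-u_h(0)|\gtrsim h^2|\log h|$.
\end{enumerate}
\end{theorem}

We do not determine the optimal power of the logarithm.

Our approach has a parallel in recent work of Wojtowytsch \cite{Woj} on a different problem. There, a solution of the Laplace equation with the simplest singular datum just fails to lie in Barron space, a class of functions with measure-valued Hessians. Its regularization at scale $t$ has norm $\lesssim|\log t|$, and this is enough for an a priori error estimate. We prove a similar bound for the Green function of the linearized Monge--Amp\`ere operator. The explicit formulas of \cite{Woj} have no counterpart here, and the main task is to obtain the logarithmic bound with no control on the ellipticity.

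Further error estimates for the Oliker--Prussner method and for two-scale methods can be found in \cite{NeZ,NNZ}, again for solutions with at least two derivatives. Algebraic rates without such regularity are known for monotone schemes for Bellman equations with regular coefficients \cite{Kry} and for uniformly elliptic equations \cite{CS}. For semi-discrete optimal transport, rates in integral norms were obtained in \cite{Ber,LN}. In the setting of Theorem \ref{thm main}, Delalande and M\'erigot \cite{DM} proved that $\|u^*-v^*\|_{L^2(Y)}\lesssim W_1(Mu,Mv)^{1/2}$ after normalization, and the sharp bound $\|\nabla u^*-\nabla v^*\|_{L^2(Y)}\lesssim W_2(Mu,Mv)^{1/3}$ was recently obtained in \cite{OAI}. Interpolating these bounds with the Lipschitz estimate gives exponents of size $1/d$ in the maximum norm. To our knowledge, the rates of Theorem \ref{thm rates} were not known in any dimension $d\ge2$.

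Section \ref{sec review} collects background material. Theorems \ref{thm main}, \ref{thm rates} and \ref{thm lower} are proved in Sections \ref{sec main}, \ref{sec rates} and \ref{sec lower}. Section \ref{sec discussion} contains a short discussion, and two elementary lemmas are proved in the appendix.

\section{Review of related works and concepts}\label{sec review}

\subsection{Monge--Amp\`ere measures}

We use the following standard facts about convex functions, for which we refer to \cite{Fig}. Here $D$ is a bounded open convex set.
\begin{itemize}
\item If $u_n\to u$ locally uniformly, then $Mu_n\to Mu$ when tested against compactly supported continuous functions. Moreover, $M(u+v)\ge Mu+Mv$.
\item \emph{Comparison principle.} If $u,v\in C^0(\overline D)$, $Mu\ge Mv$ in $D$ and $u\le v$ on $\partial D$, then $u\le v$ in $D$.
\item \emph{Aleksandrov's estimate.} For every finite measure $\nu$ on $D$ there is a convex $z\in C^0(\overline D)$ with $Mz=\nu$ and $z=0$ on $\partial D$. It satisfies $|z(x)|^d\le C_d\diam(D)^{d-1}\dist(x,\partial D)\,\nu(D)$.
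\item The matrix $\cof D^2f$ is divergence free for every smooth $f$. In particular, $\int_D\det D^2f\dd x$ does not change when $f$ is perturbed by an element of $C_c^\infty(D)$.
\item The map $\cof$ is monotone on positive semi-definite matrices, since $e\cdot(\cof X)e$ is the determinant of the quadratic form $X$ restricted to $e^\perp$ when $|e|=1$.
\end{itemize}

For $u\in\C_Y$, the measure $Mu$ is the image of Lebesgue measure on $Y$ under $\nabla u^*$. It has mass $|Y|$ and is supported in $\overline B_1$. By Brenier's theorem \cite{Bre}, every such measure arises from some $u\in\C_Y$. Since $u^*(y)=\max_{|x|\le1}(x\cdot y-u(x))$ on $Y$, we have
\begin{equation}\label{eq osc}
\osc(u-v)=\osc_{Y}(u^*-v^*)=\osc_{\overline B_1}(u-v)\le2\diam Y\qquad\forall\ u,v\in\C_Y.
\end{equation}

\subsection{Endpoint regularity and logarithmic losses}

The model function in \cite{Woj} is the harmonic extension of $\max\{x_1,0\}$ to a half-plane. Its derivative in the normal direction is $-\pi^{-1}(1+\log|x|)$, which is essentially the Green function of the plane, and it is regularized by replacing $|x|^2$ with $|x|^2+t^2$. The same substitution turns the non-integrable Hessian of $\log|x|$ into one of mass $\sim|\log t|$ on the unit disc. For linear, uniformly elliptic equations, regularized Green functions have long been used to prove maximum norm estimates for finite elements \cite{Sco}. The logarithm is known to be necessary there \cite{Hav}.

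Three other known ideas enter our proof. First, the logarithmic Laplace transform of a log-concave measure is self-concordant \cite{BE}, so that its Hessian varies slowly in its own metric \cite{NN}. Second, integral identities bound the Hessian by the Laplacian in $L^2$, as in \cite{Tal} and in the Bochner method for mixed volumes \cite{SvH}. Our version for an averaged operator uses a computation in the style of Brascamp and Lieb \cite{BL}, and it is related to the Hodge--Riemann relations of \cite{RT}. Third, an obstacle problem can replace the Calder\'on--Zygmund decomposition in proofs of weak type estimates. We take this idea from Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{CJLL}. We prove the versions that we need.

\section{Proof of Theorem \ref{thm main}: Stability in the maximum norm}\label{sec main}

We first smooth $u$ and $v$ at height $t$, which produces a family of ellipsoids on which both are almost affine. We then construct the regularized Green function of the linearized equation. Finally, we test the difference of the Monge--Amp\`ere measures with it.

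Throughout this section $t\in(0,1/2)$, and implied constants depend only on $Y$. After adding constants, we assume that $|u^*|,|v^*|\le\diam Y$.

\subsection{Smoothing}

For $u\in\C_Y$, define
\[
u_t(x)=t\log\int_Y\exp\left(\frac{x\cdot y-u^*(y)}t\right)\dd y.
\]
For fixed $x$, the function $W(y)=u(x)+u^*(y)-x\cdot y$ is convex and non-negative on $Y$, and it vanishes at some point $y_0\in\partial u(x)$. Put
\[
S=\{y\in Y:W(y)\le t\},\qquad b(\xi)=b^u_x(\xi)=\max_{y,y'\in S}\xi\cdot(y-y').
\]

\begin{lemma}\label{lem smoothing}
The function $u_t$ is smooth, $\nabla u_t$ takes values in $Y$, and the following holds for all $x,\xi\in\R^d$.
\begin{enumerate}
\item $|u_t(x)-u(x)|\lesssim t\log\frac{2+|x|}t$, and $\frac{t}{1+|x|}|\xi|\lesssim b(\xi)\lesssim|\xi|$.
\item $D^2u_t(x)[\xi,\xi]\sim b(\xi)^2/t$ and $|D^3u_t(x)[\xi,\xi,\xi]|\lesssim b(\xi)^3/t^2$.
\item If $b(\xi)\le t$, then $0\le u(x+\xi)-u(x)-y_0\cdot\xi\le t$.
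\item $b(\xi)\le u(x+\xi)+u(x-\xi)-2u(x)+2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity,
\begin{equation}\label{eq sections}
\{W\le\lambda t\}\subseteq y_0+\lambda(S-y_0)\qquad\forall\ \lambda\ge1.
\end{equation}
Summing over the sets $\{(j-1)t\le W<jt\}$, $j\ge1$, we obtain
\begin{equation}\label{eq moments}
Z:=\int_Ye^{-W/t}\dd y\sim|S|,\qquad\int_Y|\xi\cdot(y-y_0)|^k\,e^{-W/t}\dd y\lesssim b(\xi)^k|S|\quad\text{for }k=2,3.
\end{equation}

{\bf First claim.} Since $W$ is $(1+|x|)$-Lipschitz, $S$ contains a homothetic copy of $Y$ with ratio $\gtrsim t/(1+|x|)$. The claim follows from this, from $S\subseteq Y$ and from $u_t(x)-u(x)=t\log Z$.

{\bf Second claim.} Under the probability density $e^{-W/t}/Z$, the mean of $y$ is $\nabla u_t(x)$. The second and third central moments of $\xi\cdot y$ are $t\,D^2u_t[\xi,\xi]$ and $t^2D^3u_t[\xi,\xi,\xi]$. Thus \eqref{eq moments} gives the upper bounds. For the lower bound, shrink $S$ by the factor $1/4$ towards a maximizer and towards a minimizer of $\xi\cdot y$. Both copies have probability $\gtrsim1$, and the values of $\xi\cdot y$ on them are at least $b(\xi)/2$ apart.

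{\bf Third and fourth claims.} We have
\[
u(x+\xi)-u(x)-y_0\cdot\xi=\max_{y\in Y}\big(\xi\cdot(y-y_0)-W(y)\big).
\]
By \eqref{eq sections}, $\xi\cdot(y-y_0)\le b(\xi)\max\{1,W(y)/t\}$, which gives the third claim. For the fourth, restrict the maximum to $S$ and add the resulting inequalities for $\xi$ and $-\xi$.
\end{proof}

Now fix $u,v\in\C_Y$ and set
\[
F=u_t+v_t,\qquad H=D^2F,\qquad m=\det H\dd x,\qquad\widehat m=M(u+v+F).
\]
The measure $\widehat m$ dominates $m$, $Mu$, $M(u+F)$ and $M(v+F)$. We use the local norms and ellipsoids
\begin{equation}\label{eq local norm}
\|\xi\|_x=\sqrt{\frac{\xi\cdot H(x)\xi}t}\sim\frac{b^u_x(\xi)+b^v_x(\xi)}t,\qquad E(x,s)=\{x':\|x'-x\|_x<s\}.
\end{equation}

\begin{lemma}\label{lem geometry}
There is $c_0=c_0(Y)>0$ such that the following holds with $E_x=E(x,c_0/4)$ and $r=c_0/200$.
\begin{enumerate}
\item If $x'\in E(x,c_0)$, then $\frac12\|\cdot\|_x\le\|\cdot\|_{x'}\le2\|\cdot\|_x$.
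\item For every Borel function $f\ge0$, the average $\bar f(x)=m(E_x)^{-1}\int_{E_x}f\dd m$ satisfies $\int\bar f\dd\widehat m\lesssim\int f\dd m$.
\item $\widehat m(\R^d)\lesssim1$, and $\widehat m(\{|x|>R\})\lesssim R^{-1/2}$ for $R\ge1$.
\item There is a locally finite cover of $\R^d$ by ellipsoids $E^k=E(z_k,6r)$, $k\in\mathbb N$, with overlap $\lesssim1$. It carries a partition of unity $\chi_k\in C_c^\infty(E^k)$ with $|D^j\chi_k(x)[\xi,\dots,\xi]|\lesssim\|\xi\|_x^j$ for $j=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf First claim.} Lemma \ref{lem smoothing}(2) and polarization give $|D^3F(x)[\xi,\xi,\zeta]|\lesssim t\|\xi\|_x^2\|\zeta\|_x$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm ds}\|\xi\|_{x+s\zeta}\Big|\le C\,\|\xi\|_{x+s\zeta}\|\zeta\|_{x+s\zeta}.
\]
Let $\|\zeta\|_x<c_0$ with $c_0$ small. The choice $\xi=\zeta$ shows that $\|\zeta\|_{x+s\zeta}\le2c_0$ for $s\in[0,1]$. Gr\"onwall's inequality then gives the claim for every $\xi$.

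{\bf Second claim.} Decrease $c_0$ so that $\|\xi\|_z<c_0$ implies $b^u_z(\xi),b^v_z(\xi)\le t$. By Lemma \ref{lem smoothing}(3) and the first claim, $\Phi=u+v+F$ differs from an affine function by $\lesssim t$ on $E(z,c_0)$. Its subgradients on $E(z,c_0/2)$ therefore lie in a translate of $\{p:p\cdot\xi\le Ct\|\xi\|_z\ \forall\,\xi\}$, and
\[
\widehat m\big(E(z,c_0/2)\big)\lesssim t^{d/2}\sqrt{\det H(z)}\sim m(E_z).
\]
If $z\in E_x$, then $x\in E(z,c_0/2)$ and $m(E_x)\sim m(E_z)$. The claim follows by Fubini's theorem.

{\bf Third claim.} The subgradients of $\Phi$ lie in $4Y$, so $\widehat m(\R^d)\le|4Y|$. If $y\in\partial\Phi(x)$, then Lemma \ref{lem smoothing}(1) gives
\[
x\cdot y\ge\Phi(x)-\Phi(0)\ge\max_{y'\in4Y}x\cdot y'-C\log(2+|x|).
\]
For $|x|>R$, this forces $\dist(y,\partial(4Y))\lesssim R^{-1/2}$. The set of such $y$ has volume $\lesssim R^{-1/2}$.

{\bf Fourth claim.} Choose a maximal family of disjoint ellipsoids $E(z_k,r)$. Every $E(x,r)$ meets one of them, and then $x\in E(z_k,5r)$ by the first claim. Bounded overlap and local finiteness of the $E^k$ follow from the first claim by comparing volumes. Take affine images of a fixed bump function which equal $1$ on $E(z_k,5r)$ and are supported in $E^k$, and divide them by their sum.
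\end{proof}

\subsection{The linearized equation}

Let
\[
H_\theta=(1-\theta)D^2u_t+\theta D^2v_t,\qquad A=\int_0^1\cof H_\theta\dd\theta,\qquad Lf=\frac{A:D^2f}{\det H}=\frac{\operatorname{div}(A\nabla f)}{\det H}.
\]
Since $\min\{\theta,1-\theta\}H\le H_\theta\le H$, we have $A\sim\cof H$. The operator $L$ is symmetric with respect to $m$, and the difference $w=v_t-u_t$ satisfies
\begin{equation}\label{eq Lw}
(Lw)\,m=Mv_t-Mu_t,\qquad|Lw|\le1.
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(m)$ and measure derivatives by
\[
Tf=|D^2f|_H+|\nabla f|,\qquad|X|_H^2=\tr\big(H^{-1}XH^{-1}X\big).
\]
Here $|\nabla f|$ is the Euclidean length. Finally, let
\[
\mathcal V=\Big\{f\in W^{1,2}_{loc}:\|f\|_2^2+\int A\nabla f\cdot\nabla f\dd x<\infty\Big\},\qquad\mathcal D=\big\{f\in\mathcal V\cap W^{2,2}_{loc}:Lf\in L^2(m)\big\}.
\]

\begin{lemma}\label{lem L2}
Every $f\in\mathcal D$ satisfies $\|Tf\|_2\lesssim\|Lf\|_2$, and there are $f_n\in C_c^\infty(\R^d)$ with $\|L(f-f_n)\|_2+\|T(f-f_n)\|_2\to0$. Moreover, $C_c^\infty(\R^d)$ is dense in $\mathcal V$.
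\end{lemma}

\begin{proof}
{\bf Step 1: The Hessian.} For a symmetric matrix $X$, let
\[
Q(X)=\int_0^1\theta(1-\theta)\,\partial_s^2\big|_{s=0}\det(H_\theta+sX)\dd\theta.
\]
If $f\in C_c^\infty$, then $\int Q(D^2f)\dd x=0$, because $H_\theta$ is a Hessian for every $\theta$. Lemma \ref{lem matrix} in the appendix gives the pointwise bound
\[
Q(D^2f)\le\big(C\,(Lf)^2-c\,|D^2f|_H^2\big)\det H.
\]
Integrating, we find that $\big\||D^2f|_H\big\|_2\lesssim\|Lf\|_2$.

{\bf Step 2: The gradient.} Let $B$ be an open ball containing the support of $f\in C_c^\infty$. For small $s$, the map $\nabla F+s\nabla f$ is injective and agrees with $\nabla F$ near $\partial B$, so it maps $B$ onto $\nabla F(B)$. Consequently
\[
\int_B\tfrac12|\nabla F+s\nabla f|^2\det(H+sD^2f)\dd x
\]
does not depend on $s$. Differentiating twice and writing $a=\tr(H^{-1}D^2f)$, we obtain
\[
\int|\nabla f|^2+2a\,\nabla F\cdot\nabla f+\tfrac12|\nabla F|^2\big(a^2-|D^2f|_H^2\big)\dd m=0.
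\]
As $|\nabla F|\lesssim1$ and $|a|\lesssim|D^2f|_H$, Young's inequality yields $\|\nabla f\|_2\lesssim\big\||D^2f|_H\big\|_2$.

{\bf Step 3: Approximation.} The cut-off functions $\eta_n=\sum_{k\le n}\chi_k$ equal $1$ on any given compact set for large $n$. They satisfy $|L\eta_n|\lesssim1/t$ and $A\nabla\eta_n\cdot\nabla\eta_n\lesssim\det H/t$. By dominated convergence, $\eta_nf\to f$ in $\mathcal V$ for $f\in\mathcal V$, and
\[
L(\eta_nf)=\eta_nLf+2\,\frac{A\nabla\eta_n\cdot\nabla f}{\det H}+fL\eta_n\to Lf\quad\text{in }L^2(m)
\]
for $f\in\mathcal D$. Mollification gives the density in $\mathcal V$. For $f\in\mathcal D$, it gives $f_n\in C_c^\infty$ with $f_n\to f$ in $W^{2,2}_{loc}$ and $Lf_n\to Lf$ in $L^2(m)$. We conclude by applying Steps 1 and 2 to $f_n$ and to $f_n-f_{n'}$, and using Fatou's lemma.
\end{proof}

The $L^1$-version of Lemma \ref{lem L2} is false already for the Laplacian. The next lemma shows that it fails for a regularized point source by at most a logarithm.

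\begin{lemma}[Regularized Green function]\label{lem green}
Let $x_0\in\overline B_1$, $\rho=1_{B_t(x_0)}/m(B_t(x_0))$ and $\rho_0=1/m(\R^d)$. There is $G\in C_c^\infty(\R^d)$ such that
\[
\|LG+\rho-\rho_0\|_2\le t,\qquad\|TG\|_2\lesssim t^{-d},\qquad\|TG\|_1\lesssim|\log t|.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: The resolvent.} By Lemma \ref{lem smoothing}, $H\gtrsim tI$ on $B_2$. Thus $m(B_t(x_0))\gtrsim t^{2d}$ and $\|\rho\|_2\lesssim t^{-d}$. For $\kappa>0$, let $R_\kappa=(\kappa-L)^{-1}$ be the resolvent of the self-adjoint operator with form domain $\mathcal V$. It maps $L^2(m)$ to $\mathcal D$ by interior regularity, and $\|LR_\kappa f\|_2\le\|f\|_2$. Lemma \ref{lem L2} gives
\begin{equation}\label{eq resolvent}
\|TR_\kappa f\|_2\lesssim\|f\|_2
\end{equation}
uniformly in $\kappa$. The kernel of the operator consists of the constants, so $\kappa R_\kappa\rho\to\rho_0$ in $L^2(m)$ as $\kappa\to0$ by the spectral theorem. Fix $\kappa$ such that $\|LR_\kappa\rho+\rho-\rho_0\|_2\le t/2$.

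{\bf Step 2: A weak type estimate.} Given $\lambda>0$, let $z$ minimize
\[
\frac12\int A\nabla z\cdot\nabla z\dd x+\int\frac\kappa2z^2-(\rho-\lambda)z\dd m
\]
among non-negative functions in $\mathcal V$. On every ball, this is an obstacle problem with smooth, uniformly elliptic coefficients and a bounded source. The standard regularity theory \cite[Chapter IV]{KS} shows that $z\in W^{2,2}_{loc}$ and that $\kappa z-Lz\ge\rho-\lambda$ almost everywhere, with equality on $\{z>0\}$. On $\{z=0\}$, both $\nabla z$ and $D^2z$ vanish almost everywhere. Therefore
\[
f:=\rho-(\kappa z-Lz)=\lambda\,1_{\{z>0\}}+\rho\,1_{\{z=0\}}\qquad\text{satisfies}\quad0\le f\le\lambda.
\]
In particular $z\in\mathcal D$. The density statements of Lemma \ref{lem L2} imply that $R_\kappa\rho=z+R_\kappa f$ and $\int Lz\dd m=0$. Hence $\int f\dd m\le1$, which gives $m(\{z>0\})\le1/\lambda$ and $\|f\|_2^2\le\lambda$. Since $Tz=0$ almost everywhere on $\{z=0\}$, we deduce from \eqref{eq resolvent} that
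\[
m(\{TR_\kappa\rho>\lambda\})\le m(\{z>0\})+\lambda^{-2}\|TR_\kappa f\|_2^2\lesssim\frac1\lambda.
\]

{\bf Step 3: The logarithm.} Combining this with $m(\R^d)\lesssim1$ and with \eqref{eq resolvent} for $\rho$, we obtain
\[
\|TR_\kappa\rho\|_1\lesssim\int_0^\infty\min\big\{1,\ \lambda^{-1},\ t^{-2d}\lambda^{-2}\big\}\dd\lambda\lesssim|\log t|.
\]
Take for $G$ a sufficiently good approximation of $R_\kappa\rho$ from Lemma \ref{lem L2}.
\end{proof}

\subsection{Duality}

The measures $Mu$ and $Mv$ may be singular, so we turn the integral bounds on $G$ into pointwise bounds on a test function. Note that $w$ is bounded and Lipschitz, with both constants $\lesssim1$. Let $w_0=\rho_0\int w\dd m$ be its mean.

\begin{lemma}\label{lem duality}
For every $x_0\in\overline B_1$ there are $\phi\in C_c^\infty(\R^d)$ and a Borel function $\Theta\ge0$ with the following properties.
\begin{enumerate}
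\item $\int\Theta\dd\widehat m\lesssim|\log t|$.
\item For every $x$ there is an affine function $p_x$ with $|\nabla p_x|\lesssim\Theta(x)$ and $|\phi-p_x|\lesssim t\,\Theta(x)$ on $E(x,r)$.
\item $\big|(v-u)(x_0)-w_0\big|\le\big|\int\phi\dd(Mv-Mu)\big|+Ct|\log t|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: Construction.} Take $G$ from Lemma \ref{lem green}, and let $\Theta(x)$ be the $m$-average of $TG$ over $E_x$. Lemma \ref{lem geometry}(2) gives the first claim. With Jensen's inequality, it also gives
\begin{equation}\label{eq theta L2}
\|\Theta\|_{L^2(\widehat m)}\lesssim t^{-d}.
\end{equation}
Let $p^k$ be the orthogonal projection of $G$ onto the affine functions in $L^2(E^k,\mathrm dx)$, and set $\phi=\sum_k\chi_kp^k$. Only finitely many terms are non-zero.

{\bf Step 2: Local estimates.} Fix $x$ and choose affine coordinates in which $\|\cdot\|_x$ is the Euclidean norm. In these coordinates, $E_x$ is a ball of fixed radius on which the density of $m$ is comparable to a constant, and the Hessian of $G$ has size $\sim t|D^2G|_H$. Let $p_x$ be the affine function with the same Lebesgue mean and mean gradient as $G$ on $E_x$. Its gradient in the original coordinates satisfies $|\nabla p_x|\lesssim\Theta(x)$. Two applications of Poincar\'e's inequality give
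\[
\frac1{|E_x|}\int_{E_x}|G-p_x|\dd x'\lesssim t\,\Theta(x).
\]
If $E^k$ meets $E(x,r)$, then the norms at $z_k$ and $x$ agree up to a factor $4$. Thus $E^k\subseteq E(x,49r)\subseteq E_x$ and $|E^k|\sim|E_x|$. Since $p^k-p_x$ is the projection of $G-p_x$, it follows that $|p^k-p_x|\lesssim t\,\Theta(x)$ on $E^k$. From $\phi-p_x=\sum_k\chi_k(p^k-p_x)$ we obtain the second claim, and also
\begin{equation}\label{eq hessian phi}
|D^2\phi(x)|_H\lesssim\Theta(x).
\end{equation}
The same argument on each $E^k$, together with the bounded overlap, shows that
\begin{equation}\label{eq G phi}
\|G-\phi\|_1\le\sum_k\int_{E^k}|G-p^k|\dd m\lesssim t\,\|TG\|_1\lesssim t|\log t|.
\end{equation}

{\bf Step 3: The smoothed equation.} We have $|w(x_0)-\int w\rho\dd m|\lesssim t$ and $\int w\,LG\dd m=\int G\,Lw\dd m$. Lemma \ref{lem green}, \eqref{eq Lw} and \eqref{eq G phi} therefore imply
\[
|w(x_0)-w_0|\le\Big|\int G\,Lw\dd m\Big|+Ct\le\Big|\int\phi\dd(Mv_t-Mu_t)\Big|+Ct|\log t|.
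\]
By Lemma \ref{lem smoothing}(1), we may replace $w(x_0)$ by $(v-u)(x_0)$ in the resulting bound.

{\bf Step 4: Removing the smoothing.} For a smooth convex function $\tilde u$, two integrations by parts give
\[
\int\phi\dd(M\tilde u-Mu_t)=\int(\tilde u-u_t)\,\tilde A:D^2\phi\dd x,\qquad\tilde A=\int_0^1\cof D^2\big(\theta\tilde u+(1-\theta)u_t\big)\dd\theta.
\]
Since $0\le\tilde A\le\cof(D^2\tilde u+H)$, we have
\[
|\tilde A:D^2\phi|\le|D^2\phi|_H\,\tilde A:H\le d\,|D^2\phi|_H\det(D^2\tilde u+H).
\]
We let $\tilde u$ run through mollifications of $u$ and use the weak continuity of $M$. With \eqref{eq hessian phi} and Lemma \ref{lem smoothing}(1), this yields
\[
\Big|\int\phi\dd(Mu-Mu_t)\Big|\lesssim t\int\log\Big(\frac{2+|x|}t\Big)\,\Theta\dd\widehat m.
\]
Let $R=t^{-8d}$. The integral over $\{|x|\le R\}$ is $\lesssim|\log t|^2$ by the first claim. By Lemma \ref{lem geometry}(3), the logarithm has norm $\lesssim R^{-1/8}=t^d$ in $L^2(\{|x|>R\},\widehat m)$, so the remaining integral is $\lesssim1$ by \eqref{eq theta L2}. The same estimate holds for $v$, and the third claim follows.
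\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The number $w_0$ does not depend on $x_0$. By \eqref{eq osc}, it therefore suffices to bound $\int\phi\dd(Mv-Mu)$ for the functions $\phi$ of Lemma \ref{lem duality}.

{\bf First claim.} Lemma \ref{lem smoothing}(1) and \eqref{eq local norm} give $\|\xi\|_x\lesssim|\xi|/t$. Choose $t=C_1h$ with $C_1$ so large that $|x-x'|\le h$ implies $x'\in E(x,r)$. If $t\ge1/2$, the claim follows from \eqref{eq osc}. Otherwise, Lemma \ref{lem duality}(2) shows that $|\phi(x')-\phi(x)|\lesssim h\,\Theta(x)$ for $|x-x'|\le h$. Integrating against the coupling, we find
\[
\Big|\int\phi\dd(Mv-Mu)\Big|\lesssim h\int\Theta\dd Mu\lesssim h|\log h|.
\]
Lemma \ref{lem duality}(3) now gives the claim.

{\bf Second claim.} Let $e=\osc(u-v)$ and assume for a contradiction that $e>\eps$. Take $x,x'\in K_j$ and $\xi=x'-x$. By \eqref{eq second difference}, the second differences of both $u$ and $v$ at $x$ with step $\Lambda\xi$ are at most $\eps+2e\le3e$. A second difference of a convex function is a convex function of the step which vanishes at zero. For $1\le N\le\Lambda$, the second differences with step $N\xi$ are therefore at most
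\[
t:=3eN/\Lambda.
\]
If $t<1/2$, Lemma \ref{lem smoothing}(4) and \eqref{eq local norm} give $\|\xi\|_x\le C_2/N$ with $C_2=C_2(Y)$. Fix $N=N(Y)\ge1$ with $C_2/N<r$. Since $e\lesssim1$, we have $N\le\Lambda$ and $t<1/2$ once the constant $C$ of the theorem is large.

Thus $K_j\subseteq E(x,r)$ for every $x\in K_j$. As $\nu_j-\mu_j$ annihilates $p_x$ and the two measures have the same mass, Lemma \ref{lem duality}(2) yields
\[
\Big|\int\phi\dd(\nu_j-\mu_j)\Big|\lesssim t\,\mu_j(K_j)\inf_{K_j}\Theta\le t\int\Theta\dd\mu_j.
\]
The sum over $j$ is $\lesssim t|\log t|$. Using Lemma \ref{lem duality}(3) and $t\ge\eps/\Lambda$, we conclude that
\[
e\lesssim t|\log t|^2\lesssim e\,\frac{(\log\Lambda+|\log\eps|)^2}\Lambda.
\]
This is impossible if $\Lambda\ge C|\log\eps|^2$ and $C$ is large enough.
\end{proof}

\section{Application: A priori error estimates for the Oliker--Prussner method}\label{sec rates}

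We extend $u$ to the whole space, apply Theorem \ref{thm main} there, and return to the Dirichlet problem by the comparison principle.

\begin{proof}[Proof of Theorem \ref{thm rates}]
After translating and rescaling, we may assume that $0\in\Omega\subseteq B_{1/2}$ and that the relevant norm of $u$ is at most $1$. We use Theorem \ref{thm main} with $Y=\overline B_1$. For a measure $\nu$, write $P\nu=\sum_i\big(\int_{\Omega_h}\omega_i\dd\nu\big)\delta_{x_i}$, where the sum includes the boundary nodes. The vertices of the graph of $u_h$ lie above nodes, so $Mu_h=P\mu$ in $\Omega_h$.

{\bf Step 1. Boundary values.} A convex combination of nodes which lies on $\partial\Omega_h$ involves only boundary nodes, where $u_h=u$. Hence on $\partial\Omega_h$, the function $u_h$ lies between $u$ and the piecewise linear interpolant of $u$. In the three cases of the theorem, this shows that
\[
\beta:=\|u-u_h\|_{L^\infty(\partial\Omega_h)}\lesssim h,\qquad\beta\lesssim h^{1+\alpha},\qquad\beta\lesssim h^\alpha
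\]
respectively.

{\bf Step 2. Reduction to the whole space.} Assume that $u$ is $1$-Lipschitz. Let $\bar u:\R^d\to\R$ be the supremum of the affine functions which support $u$ at points of $\Omega$, and let
\[
U(x)=\min_{|x'|\le1}\big(\bar u(x')+|x-x'|\big).
\]
Then $U=\bar u$ on $\overline B_1$, and in particular $U=u$ on $\overline\Omega$. The Legendre transform of $U$ equals $\max_{|x|\le1}(x\cdot y-\bar u(x))$ for $y\in Y$ and $+\infty$ elsewhere, so $U\in\C_Y$. Choose $V\in\C_Y$ with
\[
MV=MU-\mu|_{\Omega_h}+P\mu,
\]
normalized so that $\|U-V\|_{L^\infty}=\frac12\osc(U-V)$. Since $MV=Mu_h$ in $\Omega_h$, the comparison principle shows that $|V-u_h|$ attains its maximum on $\partial\Omega_h$. Consequently
\begin{equation}\label{eq reduction}
\|u-u_h\|_{L^\infty(\Omega_h)}\le\osc(U-V)+\beta.
\end{equation}

{\bf Step 3. Lipschitz solutions.} The weights $\omega_i$ define a coupling which shows that $W_\infty(MU,MV)\le h$. The first claim follows from Theorem \ref{thm main}(1) and \eqref{eq reduction}.

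{\bf Step 4. Solutions in $C^{1,\alpha}$.} By Step 3, we may assume that $h$ is small. Let $K_j$ be the closed simplices of the mesh, and write $\mu|_{\Omega_h}=\sum_j\mu_j$ with $\mu_j\ge0$ supported in $K_j$. Then $\nu_j=P\mu_j$ is supported on the vertices of $K_j$. Since hat functions reproduce affine functions, $\nu_j-\mu_j$ annihilates affine functions.

Put $\Lambda=C|\log(h^2)|^2$ with $C$ from Theorem \ref{thm main}, and $\delta=C_3h|\log h|^3$ with $C_3$ large. Then $\Lambda h\le c\,\delta/|\log\delta|$, where $c$ is the constant of Lemma \ref{lem extension} in the appendix. By that lemma, $U$ satisfies \eqref{eq second difference} with $\eps=2\delta^{1+\alpha}$. For small $h$ we have $h^2\le\eps<1/2$, so $\Lambda\ge C|\log\eps|^2$. Theorem \ref{thm main}(2) and \eqref{eq reduction} give the second claim.

{\bf Step 5. H\"older continuous solutions.} Let $\ell=h^{\alpha-1}$ and
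\[
u'(x)=\min_{x'\in\overline\Omega}\big(u(x')+\ell\,|x-x'|\big).
\]
This function is convex and $\ell$-Lipschitz, and $u-h^\alpha\le u'\le u$ on $\overline\Omega$. Its Legendre transform is the restriction of that of $u$ to $\overline B_\ell$. Hence $\mu'=Mu'$ satisfies $\mu'(E)=|\partial u(E)\cap\overline B_\ell|$ for Borel sets $E\subseteq\Omega$. Subgradients of $u$ at points of $\Omega\setminus\Sigma_h$ have length at most $\ell$. Thus $\mu''=\mu-\mu'$ is a non-negative measure on $\Omega$ which is concentrated on $\Sigma_h$.

The construction of Steps 2 and 3, applied to $u'/\ell$, gives a convex function $V$ with $MV=P\mu'$ in $\Omega_h$ and $\|V-u\|_{L^\infty(\Omega)}\lesssim h^\alpha|\log h|^2$. Let $z$ be the convex solution of $Mz=P\mu''$ in $\Omega_h$ with $z=0$ on $\partial\Omega_h$. Then $MV\le Mu_h\le M(V+z)$ in $\Omega_h$. By the comparison principle and Step 1,
\[
V+z-Ch^\alpha|\log h|^2\le u_h\le V+Ch^\alpha|\log h|^2\qquad\text{in }\Omega_h.
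\]
If $z\not\equiv0$, then $\partial z(\Omega_h)$ contains a ball around the origin. Up to a null set, this ball is covered by the finitely many closed sets $\partial z(x_i)$ which belong to atoms of $Mz$. Hence $z$ attains its minimum at an atom $x_i$. Such a node lies within distance $2h$ of $\partial\Omega$, and thus of $\partial\Omega_h$. Aleksandrov's estimate gives $\|z\|_{L^\infty}^d\lesssim h\,\mu(\Sigma_h)$, which proves the third claim.
\end{proof}

\begin{remark}[Gradients]
In the second case of Theorem \ref{thm rates}, let $\delta=h|\log h|^3$, $B_\delta(x)\subseteq\Omega_h$ and $p\in\partial u_h(x)$. Comparing the supporting plane of $u_h$ with $u$ on $B_\delta(x)$ gives $|p-\nabla u(x)|\lesssim\|u\|_{C^{1,\alpha}}\delta^\alpha$. Thus the gradients also converge at the rate of interpolation, up to logarithms, outside a thin boundary layer.
\end{remark}

\section{Proof of Theorem \ref{thm lower}: Lower bounds}\label{sec lower}

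\begin{proof}[Proof of Theorem \ref{thm lower}]
In this section $x_1,x_2$ denote coordinates. Divide $\Omega$ into squares of side $a=1/n$. Cut the squares in the first and third quadrant parallel to $(1,1)$, and the others parallel to $(1,-1)$.

{\bf First claim.} For $s\in[1,2]$, take $u(x)=|x_1-ax_2/2|^s$. Then $Mu=0$, and $u\ge(a/2)^s$ at every boundary node. The comparison principle gives $u_h\ge(a/2)^s$, whereas $u(0)=0$. This covers $C^{0,1}$ and $C^{1,\alpha}$. For $C^{0,\alpha}$, take $u(x)=-(1+x_1)^\alpha$. Then $u_h$ is the piecewise linear interpolant of $u$ in the variable $x_1$, and the error at $x_1=a/2-1$ is $(2^{-\alpha}-2^{-1})a^\alpha$.

{\bf Second claim.} Here $\mu$ is Lebesgue measure. The origin belongs to eight triangles and every other interior node belongs to six. Hence $|\partial u_h(0)|=\frac43a^2$, and $|\partial u_h(x)|=a^2$ at the other interior nodes.

Write $\Delta_kf(x)=f(x+ae_k)+f(x-ae_k)-2f(x)$. The set $\partial u_h(x)$ lies in a rectangle with sides $\Delta_1u_h(x)/a$ and $\Delta_2u_h(x)/a$. By the inequality of arithmetic and geometric means, $(\Delta_1+\Delta_2)u_h(x)\ge2a\,|\partial u_h(x)|^{1/2}$. Since $(\Delta_1+\Delta_2)u=2a^2$, we obtain
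\[
(\Delta_1+\Delta_2)(u_h-u)\ge2\big(\sqrt{4/3}-1\big)a^2\,1_{\{0\}}
\]
at the interior nodes, and $u_h=u$ at the boundary nodes. The discrete maximum principle gives $u(0)-u_h(0)\gtrsim a^2\gamma_n$, where $\gamma_n$ is the expected number of visits to the origin of a simple random walk on $\mathbb Z^2$ which starts there and is stopped on leaving $(-n,n)^2$. It is classical that $\gamma_n\sim\log n$.
\end{proof}

\section{Discussion: Optimal transport, anisotropic meshes and logarithms}\label{sec discussion}

Theorems \ref{thm rates} and \ref{thm lower} identify the order of convergence of the Oliker--Prussner method from Lipschitz to $C^{1,1}$ regularity. The scheme need not be pointwise consistent: in Section \ref{sec lower}, the prescribed mass at the origin exceeds that of the interpolated solution by a third for every $h$. What matters is that mass and barycenters are preserved locally.

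{\bf Semi-discrete optimal transport.} Theorem \ref{thm main} applies directly when a measure on $\overline B_1$ is split into pieces of diameter at most $h$ and each piece is replaced by a point mass in its convex hull. The potentials converge uniformly at the rate $h|\log h|^2$. If the points are the barycenters and $\nabla u$ is $\alpha$-H\"older continuous on $\R^d$, the rate is $(h|\log h|^2)^{1+\alpha}$.

{\bf Anisotropic meshes.} Condition \eqref{eq second difference} does not involve the diameter of a cell. It allows long cells in directions where $u$ is nearly affine, and it suggests that the cells of an adapted mesh should follow the sections of $u$.

{\bf The power of the logarithm.} One logarithm in Theorem \ref{thm main} comes from the Green function and one from the smoothing. A third enters Theorem \ref{thm rates}(2) through the extension across $\partial\Omega$. For $C^{1,1}$ solutions in the plane, our results place the worst case error between $h^2|\log h|$ and $h^2|\log h|^6$, and the exact power remains open.

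\appendix

\section{Additional proofs}

The first lemma is the pointwise inequality behind Lemma \ref{lem L2}.

\begin{lemma}\label{lem matrix}
Let $H_0,H_1$ be positive definite, $H=H_0+H_1$, $H_\theta=(1-\theta)H_0+\theta H_1$ and $A=\int_0^1\cof H_\theta\dd\theta$. There are $c,C>0$ depending only on $d$ such that every symmetric matrix $X$ satisfies
\[
Q(X):=\int_0^1\theta(1-\theta)\,\partial_s^2\big|_{s=0}\det(H_\theta+sX)\dd\theta\le C\,\frac{(A:X)^2}{\det H}-c\,|X|_H^2\det H.
\]
\end{lemma}

\begin{proof}
Both sides transform in the same way under congruence, so we may assume that $H=I$. Then $\min\{\theta,1-\theta\}I\le H_\theta\le I$. Put $Z=H_1-H_0$ and
\[
\pi=\det H_\theta,\qquad a=\tr(H_\theta^{-1}X),\qquad b=\tr(H_\theta^{-1}Z),\qquad\langle X,Z\rangle_\theta=\tr(H_\theta^{-1}XH_\theta^{-1}Z).
\]
With primes denoting derivatives in $\theta$, we have
\[
\pi'=b\pi,\qquad a'=-\langle X,Z\rangle_\theta,\qquad b'=-|Z|_\theta^2,\qquad\partial_s^2\big|_{s=0}\det(H_\theta+sX)=\pi\big(a^2-|X|_\theta^2\big).
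\]

Assume first that $A:X=\int_0^1\pi a\dd\theta=0$. Then $\psi(\theta)=\pi(\theta)^{-1}\int_0^\theta\pi a$ vanishes at both endpoints, and $\psi'=a-b\psi$. We compute $(\pi\psi^2)'=\pi(2a\psi-b\psi^2)$ and
\begin{align*}
(\pi\psi^2)''&=\pi\big(2ab\psi-b^2\psi^2+2(\psi')^2-2\psi\langle X,Z\rangle_\theta+\psi^2|Z|_\theta^2\big)\\
&=\pi\big(a^2-|X|_\theta^2\big)+\pi\big((\psi')^2+|X-\psi Z|_\theta^2\big).
\end{align*}
Multiplying by $\theta(1-\theta)$ and integrating by parts twice gives
\[
-Q(X)=\int_0^1\pi\Big(\theta(1-\theta)\big((\psi')^2+|X-\psi Z|_\theta^2\big)+2\psi^2\Big)\dd\theta.
\]
For $\theta\in[1/3,2/3]$ we have $\pi\ge3^{-d}$. Since $|\cdot|_\theta\ge|\cdot|_I$ and $|Z|_I\le\sqrt d$, the integrand is at least $c|X|_I^2$ there. Hence $Q(X)\le-c|X|_I^2$.

In general, write $X=X_0+\lambda I$ with $\lambda=(A:X)/\tr A$, so that $A:X_0=0$. The quadratic form $Q$ has bounded coefficients and $\tr A\gtrsim1$. The claim follows from the first case and Young's inequality.
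\end{proof}

The second lemma shows that the smallest convex extension of a $C^{1,\alpha}$ function keeps its regularity near the domain, up to a logarithm.

\begin{lemma}\label{lem extension}
Let $\Omega$ be open and convex with $\overline B_{r_0}\subset\Omega\subseteq B_{1/2}$. Let $u$ be convex on $\overline\Omega$ with $[\nabla u]_{C^{0,\alpha}(\overline\Omega)}\le1$, and let $\bar u$ be the supremum of its tangent planes. There is $c=c(r_0)>0$ such that
\[
0\le\bar u(x+\xi)-u(x)-\nabla u(x)\cdot\xi\le\delta^{1+\alpha}\qquad\forall\ x\in\overline\Omega,\quad\delta\in(0,1/2),\quad|\xi|\le\frac{c\,\delta}{|\log\delta|}.
\]
\end{lemma}

\begin{proof}
The lower bound is clear. Fix $y\in\Omega$ and let $f\ge0$ be the difference between $u$ and its tangent plane at $y$. At the point $x+\xi$, the tangent plane at $y$ exceeds the one at $x$ by $-f(x)-\nabla f(x)\cdot\xi$. It therefore suffices to prove
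\begin{equation}\label{eq gradient f}
\frac{c\,\delta}{|\log\delta|}\,|\nabla f(x)|\le f(x)+\delta^{1+\alpha}.
\end{equation}

Let $y_k=x+2^{-k}(y-x)$, so that $\nabla f(y_0)=0$ and $0\le f(y_k)\le f(x)$. For $|z|\le r_0$, the midpoint of $x$ and $y_k+\delta(z-y_k)$ is $y_{k+1}+\frac\delta2(z-y_k)$. Convexity and Taylor's formula give
\[
2f(y_{k+1})+\delta\,\nabla f(y_{k+1})\cdot(z-y_k)\le f(x)+f(y_k)+\delta\,\nabla f(y_k)\cdot(z-y_k)+\delta^{1+\alpha}.
\]
By monotonicity of the gradient, $(\nabla f(y_{k+1})-\nabla f(y_k))\cdot(y_k-x)\le0$. Hence
\[
\delta\,\big(\nabla f(y_{k+1})-\nabla f(y_k)\big)\cdot(z-x)\le2f(x)+\delta^{1+\alpha}.
\]
We sum over $k<J=\lceil\log_2(1/\delta)\rceil$ and use $|\nabla f(x)-\nabla f(y_J)|\le\delta^\alpha$ to obtain
\[
\delta\,\nabla f(x)\cdot(z-x)\le2J\big(f(x)+\delta^{1+\alpha}\big).
\]
On the other hand, $f(x-\delta x)\ge0$ implies $\delta\,\nabla f(x)\cdot x\le f(x)+\delta^{1+\alpha}$. Adding the two inequalities and maximizing over $z$ gives \eqref{eq gradient f}.
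\end{proof}

\end{document}
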